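\documentclass[11pt]{amsart}

\title{Sharp Bounds for the Flats Spanned by a Borel Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm,amsfonts,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\M{\mathcal{M}}

\begin{document}

\begin{abstract}
We prove the continuum analog of Beck's theorem for flats of every dimension. For a Borel set $X\subseteq\R^d$ and $1\le k<d$, we give a sharp lower bound for the Hausdorff dimension of the set of $k$-planes spanned by $X$. In particular, if $s=\dim_H(X)\in(0,d-k]$ and $c=\lceil s\rceil$, then $X$ spans a set of $k$-planes of dimension at least $(k+1)s$, unless the dimension of $X$ can be lowered by removing flats $G_1,\dots,G_m$ of dimension at least $c$ with
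$$\sum_{a}(\dim G_a-c+1)\le k.$$
We also find the threshold above which the spanned $k$-planes have positive measure.
\end{abstract}

\maketitle

\section{Introduction}
Let $\A(d,k)$ be the manifold of affine $k$-planes in $\R^d$, which has dimension $(k+1)(d-k)$. For $X\subseteq\R^d$, the set of $k$-planes \emph{spanned} by $X$ is
\begin{center}
$\F_k(X)=\{V\in\A(d,k)\mid V$ contains $k+1$ affinely independent points of $X\}$.
\end{center}

Beck \cite{Beck83} proved that $N$ points in the plane span $\gtrsim N^2$ lines, unless a positive proportion of them are collinear. He also proved the Erd\H os--Beck theorem, by which they span $\gtrsim Nm$ lines if every line misses at least $m$ of them. Do \cite{Do20} and Lund \cite{Lund18} extended these results to $k$-planes. There the obstruction is a union of flats whose dimensions add up to at most $k$.

The continuum Beck problem asks for sharp lower bounds on $\dim_H(\F_k(X))$ when $X$ is a Borel set. For lines, the following theorem is due to Orponen, Shmerkin and Wang \cite{OrpShmWan24} in the plane, and to Ren \cite{Ren23} in general.

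\begin{theorem}\label{thm:lines}
Let $1\le c<d$ be an integer, and let $X\subseteq\R^d$ be a Borel set with $\dim_H(X\setminus G)=\dim_H(X)$ for every $c$-plane $G$. Then
\begin{center}
$\dim_H(\F_1(X))\ge 2\min\{\dim_H(X),c\}$.
\end{center}
\end{theorem}

Bright and Marshall \cite{BriMar24} proved a version of this of Erd\H os--Beck type. Bright, Ortiz and Zakharov \cite{BriOrtZak25} then treated hyperplanes.

\begin{theorem}\label{thm:BOZ}
Let $X\subseteq\R^d$ be a Borel set with $\dim_H(X\setminus\bigcup_a G_a)=\dim_H(X)$ for every finite family of flats with $\sum_a\dim G_a\le d-1$. Then
\begin{center}
$\dim_H(\F_{d-1}(X))\ge d\min\{\dim_H(X),1\}$.
\end{center}
\end{theorem}

These results leave open the range $1<k<d-1$, as well as the Erd\H os--Beck form of the problem for every $k\ge2$. One might expect the hypothesis of Theorem \ref{thm:BOZ} to give the bound $(k+1)\min\{\dim_H(X),d-k\}$ for every $k$, but this is false. Let $X\subseteq\R^4$ be the union of two $2$-planes meeting in a point. It satisfies that hypothesis. However, every plane that it spans contains a line of one of the two planes and, with two exceptions, a further point of the other. So $\F_2(X)$ has dimension at most $4$, and not $6$.

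In this paper we solve the problem for all $k$ and $d$. For an integer $c\ge1$, the \emph{$c$-cost} of a finite, possibly empty, family $\G$ of flats of dimension at least $c$ is $\sum_{G\in\G}(\dim G-c+1)$. We put
$$t_{c,j}(X)=\inf\Big\{\dim_H\Big(X\setminus\bigcup\G\Big)\ \Big|\ \G\text{ has $c$-cost at most }j\Big\},$$
so that $t_{c,0}(X)=\dim_H(X)$. Throughout, the empty set has dimension $-\infty$.

\begin{theorem}\label{thm:main1}
Let $X\subseteq\R^d$ be a Borel set, and let $1\le k<d$ and $1\le c\le d-k$ be integers. If $t_{c,k}(X)>c-1$, then
\begin{equation}\label{eq:main1}
\dim_H(\F_k(X))\ge\sum_{j=0}^k\min\{t_{c,j}(X),c\}.
\end{equation}
If $t_{d-k,k}(X)>d-k$, then $\F_k(X)$ has positive measure in $\A(d,k)$.
\end{theorem}

When $t_{c,k}(X)=\dim_H(X)$, the right hand side of \eqref{eq:main1} is $(k+1)\min\{\dim_H(X),c\}$. Theorem \ref{thm:lines} follows from the case $k=1$, and Theorem \ref{thm:BOZ} from the case $k=d-1$. For $c=1$, \eqref{eq:main1} is the continuum counterpart of Lund's product formula. Proposition \ref{prop:optimal} shows that the families of $c$-cost at most $k$ are all real obstructions, and that the threshold $d-k$ cannot be lowered.

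We deduce \eqref{eq:main1} from a formula that applies to every Borel set, with no non-concentration hypothesis. For a flat $F$, let
$$h_X(F)=\inf\dim_H\Big((X\cap F)\setminus\bigcup_a G_a\Big),$$
where the infimum is over all countable families of proper subflats $G_a$ of $F$. Define $p_X(F)$ in the same way using the packing dimension $\dim_P$. Given flats $F_0,\dots,F_k$, not necessarily distinct, and a non-empty $J\subseteq\{0,\dots,k\}$, let $F_J$ be the smallest flat containing every $F_j$ with $j\in J$. Put
\begin{equation}\label{eq:ci}
f(J)=\dim F_J-|J|+1,\qquad c_i=\min_{J\ni i}f(J).
\end{equation}
We call $(F_0,\dots,F_k)$ \emph{admissible} if $c_i\ge0$ for every $i$. For a function $g$ on flats, let
$$\Phi_k(g)=\sup\Big\{\sum_{i=0}^k\min\{g(F_i),c_i\}\ \Big|\ (F_0,\dots,F_k)\text{ is admissible}\Big\}.$$

\begin{theorem}\label{thm:main2}
For every Borel set $X\subseteq\R^d$ and every $1\le k<d$,
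\begin{equation}\label{eq:main2}
\Phi_k(h_X)\le\dim_H(\F_k(X))\le\dim_P(\F_k(X))\le\Phi_k(p_X).
\end{equation}
If $X$ is a countable union of sets $X_a$, contained in flats $G_a$ with $\dim_P(X_a)\le h_X(G_a)$, then
\begin{center}
$\dim_H(\F_k(X))=\dim_P(\F_k(X))=\Phi_k(h_X)$.
\end{center}
\end{theorem}

\begin{remark}
The last hypothesis holds if each $X_a$ carries a measure of dimension $\dim_P(X_a)$ that vanishes on the proper subflats of $G_a$. Affine copies of Cartesian powers of a self-similar Cantor set have this property. So the lower bound in \eqref{eq:main2} is attained for every arrangement of flats $G_a$ and every choice of dimensions $\dim_H(X_a)\in(0,\dim G_a]$.
\end{remark}

The proof is based on an idea of Cs\"ornyei and Stull \cite{CsoStu25}. They observed that the Kolmogorov complexity of the line $\ell$ through two independent points $x$ and $y$ satisfies
$$K_n(\ell)\le K_n(\ell\mid x)+K_n(\ell\mid y)+O(\log n).$$
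In other words, the amounts of information that $x$ and $y$ carry about $\ell$ can be added. Theorem \ref{thm:inequality} extends this to the plane $V$ spanned by $k+1$ independent points, and so reduces our problem to one point at a time. The number $c_i$ is the codimension of $V\cap F_i$ in $F_i$. We would therefore like a point chosen from an $s$-dimensional subset of $F_i$ to carry $\min\{s,c_i\}\,n$ bits of information about $V$.

This can fail, because a radial projection can lower the dimension of a set when the set of centers is smaller. The size of this loss is the subject of \cite{CsoStu25} in the plane, and of \cite{Radial26a,Radial26b} in higher dimensions. Our main new ingredient is an exchange lemma, Lemma \ref{lem:exchange}. It shows that the loss never occurs for the best choice of $k+1$ parts of $X$. The only deep result that we need is then Ren's radial projection theorem.

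Projecting from one point at a time is a standard device in the discrete problem, and the decomposition into measures that vanish on proper subflats is taken from \cite{BriOrtZak25}. If $X$ carries a measure of full dimension that vanishes on all hyperplanes, then \eqref{eq:main1} needs no exchange argument, and we do not claim that special case as new.

\section{Preliminaries}

\subsection{Flats and measures}
We regard $\R^d$ as a subset of the projective space $\P^d$, and we identify an affine flat with its projective closure. The smallest flat containing $F$ and $G$ is denoted by $F\vee G$, and the $\delta$-neighborhood of a set $Z\subseteq\R^d$ by $Z(\delta)$.

Since $F_{J\cap J'}\subseteq F_J\cap F_{J'}$, the function $f$ in \eqref{eq:ci} satisfies
\begin{equation}\label{eq:submodular}
f(J\cup J')+f(J\cap J')\le f(J)+f(J')\qquad\text{whenever }J\cap J'\ne\emptyset.
\end{equation}
If $J$ and $J'$ contain $i$ and $f(J)=f(J')=c_i$, then \eqref{eq:submodular} gives $f(J\cap J')=c_i$. So there is a smallest set $J\ni i$ with $f(J)=c_i$. We denote it by $S_i$.

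The dimension of a Borel probability measure $\mu$ is
\begin{center}
$\dim\mu=\inf\{\dim_H(Y)\mid Y$ is Borel and $\mu(Y)>0\}$.
\end{center}
Recall that $\dim\mu\ge w$ if and only if the lower local dimension of $\mu$ is at least $w$ at $\mu$-almost every point. We call $\mu$ \emph{$s$-Frostman} if $\mu(B(x,r))\le Cr^s$ for some $C$ and all balls. If $0<\sigma<\dim\mu$, then $\mu$ is a countable sum of restrictions to compact sets, each of which is $\sigma$-Frostman and has finite $\sigma$-energy. The compact sets can be taken inside any prescribed open set of full measure, and arbitrarily small. See \cite{Mattila15} for these facts and for Frostman's lemma.

\begin{definition}
A Borel probability measure $\mu$ is \emph{irreducible in a flat $F$} if $\mu(F)=1$ and $\mu(G)=0$ for every proper subflat $G$ of $F$.
\end{definition}

Any probability measure becomes irreducible if we restrict it to a flat of least dimension among those of positive measure, and normalize. Together with Frostman's lemma, this gives the following.

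\begin{lemma}\label{lem:frostman}
Let $Y\subseteq\R^d$ be a non-empty Borel set, and let $0<s<\dim_H(Y)$ or $s=0$. Then $Y$ carries an $s$-Frostman probability measure that is irreducible in some flat.
\end{lemma}

The flat can be prescribed if we use $h_X$ in place of $\dim_H$.

\begin{lemma}\label{lem:prescribed}
Let $X\subseteq\R^d$ be Borel and let $F$ be a flat with $h_X(F)\ge0$. If $0<s<h_X(F)$ or $s=0$, then $X$ carries a measure $\mu$ that is irreducible in $F$ and has $\dim\mu\ge s$.
\end{lemma}

\begin{proof}
We work in the compact metrizable space of probability measures on $F\subseteq\P^d$. Let $\M$ be the set of those that are carried by $X$, are $s$-Frostman, and are irreducible in some flat. The first two conditions are Borel. The third fails exactly when $0<\mu(G)<1$ for some flat $G$. Since $(\mu,G)\mapsto\mu(G)$ is upper semicontinuous on a compact space, it fails on a $\sigma$-compact set. Hence $\M$ is Borel, and there is a continuous map $z\mapsto\mu_z$ from a Polish space $Z$ onto $\M$.

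Call a subset of $Z$ \emph{small} if there are countably many proper subflats of $F$ such that each of its measures is carried by one of them. By Lemma \ref{lem:frostman} and the definition of $h_X(F)$, the space $Z$ is not small. The union of all small open sets is small, by the Lindel\"of property. Its complement $Z_0$ is therefore closed and non-empty, and no non-empty relatively open subset $U$ of $Z_0$ is small.

Each such $U$ contains points $z_0,\dots,z_d$, possibly with repetitions, whose measures are not all carried by one proper subflat of $F$. By compactness of the space of subflats, this is an open condition on $(z_0,\dots,z_d)$. So there are arbitrarily small non-empty relatively open sets $U_0,\dots,U_d$, with closures in $U$, such that the condition holds on all of $U_0\times\dots\times U_d$. It follows that for every proper subflat $G$ there is an $i$ such that no $\mu_z$ with $z\in U_i$ is carried by $G$.

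Iterating this construction gives a continuous map $\omega\mapsto z(\omega)$ from $\{0,\dots,d\}^\N$ to $Z_0$. Give the domain the uniform product measure. For each proper subflat $G$, the probability that $\mu_{z(\omega)}(G)=1$ is at most $(d/(d+1))^m$ for every $m$. Since $\mu_z(G)\in\{0,1\}$, we have $\mu_{z(\omega)}(G)=0$ almost surely. Thus $\mu=\int\mu_{z(\omega)}\,d\omega$ is irreducible in $F$. It is carried by $X$, and it vanishes on Borel sets of dimension less than $s$.
\end{proof}

We will use Rado's theorem on independent transversals, in the following form (see \cite[Chapter 11]{Oxley11}). If $L_j$, $j\in I$, are finitely many subspaces of a finite dimensional vector space, then the largest possible rank of a system of vectors $v_j\in L_j$ is
$$\min_{J\subseteq I}\Big(\dim\sum_{j\in J}L_j+|I\setminus J|\Big).$$

\begin{lemma}\label{lem:generic}
Let $F_0,\dots,F_k$ be flats.
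\begin{itemize}
\item[\textup{(i)}] If points $x_i\in F_i$ span a $k$-plane $V$, then $(F_0,\dots,F_k)$ is admissible, and $\dim(F_i\vee V)\le k+c_i$ for every $i$.
\item[\textup{(ii)}] If $(F_0,\dots,F_k)$ is admissible and $\mu_i$ is irreducible in $F_i$, then $\mu_0\times\dots\times\mu_k$-almost every $(x_0,\dots,x_k)$ spans a $k$-plane $V$ with $\dim(F_i\vee V)=k+c_i$ for every $i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L_j\subseteq\R^{d+1}$ be the subspace corresponding to $F_j$. By Rado's theorem, there are independent points $x_j\in F_j$ if and only if $f(J)\ge0$ for every non-empty $J$. Applied to the images of $L_j$, $j\ne i$, in $\R^{d+1}/L_i$, the same theorem shows that the largest possible value of $\dim(F_i\vee x_0\vee\dots\vee x_k)$ is
$$\min_{J\ni i}(\dim F_J+k+1-|J|)=k+c_i.$$
This proves (i). Each of these maximal ranks is attained wherever a certain minor does not vanish, and this minor is a non-zero multilinear form on a product of some of the $L_j$. By irreducibility and Fubini's theorem, its zero set has measure zero. This proves (ii).
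\end{proof}

\subsection{Radial projections}
Let $W\subseteq\P^d$ be a flat of dimension $m-1$. The $m$-planes containing $W$ form a projective space of dimension $d-m$. We write $\pi_W y=W\vee y$ for the projection of $\P^d\setminus W$ to this space, and $\pi_W\nu$ for the image of a measure $\nu$ with $\nu(W)=0$. If $W$ is empty, then $\pi_W$ is the identity. If $W$ is a point $x\in\R^d$, then $\pi_x$ is the usual radial projection with antipodal directions identified.

The next theorem is Proposition 9.1 of Ren \cite{Ren23}, in the form in which it is quoted in \cite{CsoStu26}. The planar case goes back to \cite{OrpShmWan24}.

\begin{theorem}\label{thm:Ren}
Let $1\le j<d$ be an integer, $\sigma\in(j-1,j]$ and $\eta>0$. Let $\mu$ and $\nu$ be probability measures on $\R^d$ with disjoint compact supports and finite $\sigma$-energy, such that $\mu(H)=\nu(H)=0$ for every $j$-plane $H$. Then, for $\mu$-almost every $x$ and every Borel set $Y$ with $\nu(Y)>0$,
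\begin{center}
$\dim_H(\pi_xY)\ge\sigma-\eta$.
\end{center}
\end{theorem}

We need a version for two measures that may span different flats.

\begin{lemma}\label{lem:radial}
Let $\mu$ and $\nu$ be irreducible in flats $F,G\subseteq\P^d$, respectively, and let $\dim\mu,\dim\nu\ge w>0$. If $F\subseteq G$, assume also that $w\le\dim G-1$. Then $\dim\pi_x\nu\ge w$ for $\mu$-almost every $x$.
\end{lemma}

\begin{proof}
If $F\not\subseteq G$, then $\mu$-almost every $x$ lies outside $G$. For such $x$, the map $\pi_x$ is a projective isomorphism from $G$ onto its image, and there is nothing more to prove.

Suppose that $F=G$. Put $j=\lceil w\rceil\le\dim G-1$, and fix $\sigma\in(j-1,w)$. The measures have no atoms. So we can cover $\mu\times\nu$-almost all of $G\times G$ by countably many sets $B\times B'$, where $B$ and $B'$ are disjoint compact sets in a common affine chart of $G$, and $\mu|_B$ and $\nu|_{B'}$ are non-zero and have finite $\sigma$-energy. Both measures vanish on $j$-planes. Theorem \ref{thm:Ren}, applied in the chart with $\eta\to0$, gives $\dim\pi_x(\nu|_{B'})\ge\sigma$ for $\mu$-almost every $x\in B$. For $\mu$-almost every $x$, the sets $B'$ that are paired with a set $B\ni x$ cover $\nu$-almost all of $G$. Hence $\dim\pi_x\nu\ge\sigma$, and we let $\sigma\to w$.

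If $F\subsetneq G$, we use Kaufman's argument \cite{Kaufman68}. Choose an affine chart of $G$ whose hyperplane at infinity contains $F$. This hyperplane is $\nu$-null. Each $x\in F$ is a direction in the chart, and $\pi_x$ can be identified with the orthogonal projection $p_x$ onto $x^\perp$. Fix $0<\sigma<\sigma'<w$. After countable decompositions, we may assume that $\mu$ is $\sigma'$-Frostman, and that $\nu$ has compact support in the chart and finite $\sigma$-energy. As $|p_xz|=|z|\sin\angle(x,z)$, we have $\int|p_xz|^{-\sigma}\,d\mu(x)\lesssim|z|^{-\sigma}$. By Fubini's theorem, $p_x\nu$ has finite $\sigma$-energy for $\mu$-almost every $x$. Again we let $\sigma\to w$.
\end{proof}

\subsection{Algorithmic methods}
We follow the notation of \cite{CsoStu25}. Let $Q_n(x)$ be the dyadic cube of side length $2^{-n}$ that contains $x$. Then $K_n^A(x)$ is the prefix-free Kolmogorov complexity of $Q_n(x)$ relative to the oracle $A$, and $K_n^A(x\mid y)$ is its complexity given $Q_n(y)$. A plane is identified with its coordinates in a standard chart of $\A(d,k)$. The symbols $\lessapprox$, $\gtrapprox$ and $\approx$ indicate an additive error $O(\log n)$, with a constant that may depend on the points. Logarithms are in base $2$. We write
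$$I^A_n(x:y)=K^A_n(x)-K^A_n(x\mid y).$$
The symmetry of information (see \cite{LutStu20}) says that $I_n^A(x:y)\approx I_n^A(y:x)$.

We say that $A$ \emph{describes} a probability measure $\mu$ on a Euclidean space if it provides $\lceil-\log\mu(Q)\rceil\in\N\cup\{\infty\}$ for every dyadic cube $Q$. Every measure is described by some oracle. We use two standard facts about such an oracle. First, for $\mu$-almost every $x$,
\begin{equation}\label{eq:typical}
K_n^A(x)\approx-\log\mu(Q_n(x)).
\end{equation}
The upper bound is Shannon--Fano coding. For the lower bound, Kraft's inequality shows that the points with $K^A_n(x)\le-\log\mu(Q_n(x))-2\log n$ have measure $O(n^{-2})$, and we apply the Borel--Cantelli lemma. The same proof works for a product of measures described by $A$.

Second, suppose that from $Q_n(y)$ we can compute a finite family of dyadic cubes of side length $2^{-n}$ that includes $Q_n(x)$. If $B$ is the union of this family and $\mu(Q_n(x))>0$, then Shannon--Fano coding for the restriction of $\mu$ to $B$ gives
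\begin{equation}\label{eq:coding}
K_n^A(x\mid y)\lessapprox\log\mu(B)-\log\mu(Q_n(x)).
\end{equation}

We return to Hausdorff dimension by the point-to-set principle of Lutz and Lutz \cite{LutLut18}.

\begin{theorem}\label{thm:pointtoset}
For every non-empty subset $E$ of a Euclidean space,
$$\dim_H(E)=\min_A\,\sup_{x\in E}\,\liminf_{n\to\infty}\frac{K_n^A(x)}{n}.$$
\end{theorem}

An oracle that attains the minimum is a \emph{Hausdorff oracle} for $E$. It remains one if further information is joined to it.

\section{Complexity of planes}

\begin{definition}
A \emph{system} is a list $(F_i,\mu_i)_{i=0}^k$ such that $(F_0,\dots,F_k)$ is admissible, and each $\mu_i$ is a measure on $\R^d$ that is irreducible in $F_i$. Its \emph{weights} are
$$w_i=\min\{\dim\mu_i,c_i\}.$$
The system is \emph{balanced} if $w_j\ge w_i$ whenever $j\in S_i$.
\end{definition}

In this section, $x_0,\dots,x_k$ are independent random points with laws $\mu_0,\dots,\mu_k$, and $V$ is their span. By Lemma \ref{lem:generic}, $V$ is almost surely a $k$-plane. We begin with the extension of the inequality of Cs\"ornyei and Stull.

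\begin{theorem}\label{thm:inequality}
Let $A$ describe the measures of a system. Then, almost surely,
\begin{equation}\label{eq:add}
K_n^A(V)\gtrapprox\sum_{i=0}^kI^A_n(x_i:V).
\end{equation}
Equivalently, $k\,K_n^A(V)\lessapprox\sum_{i=0}^kK_n^A(V\mid x_i)$.
\end{theorem}

\begin{proof}
We apply \eqref{eq:typical} to each $\mu_i$ and to their product. Since the points can be described by first describing $V$, we get
$$\sum_{i=0}^kK_n^A(x_i)\approx K_n^A(x_0,\dots,x_k)\lessapprox K_n^A(V)+\sum_{i=0}^kK_n^A(x_i\mid V).$$
This is \eqref{eq:add}. The second form follows by the symmetry of information.
\end{proof}

To estimate the terms in \eqref{eq:add}, we project from several points in succession.

\begin{proposition}\label{prop:iterate}
Let $m\ge0$ and $w>0$, and let $\mu_0,\dots,\mu_m$ be irreducible in flats $F_0,\dots,F_m\subseteq\P^d$. Suppose that $\dim\mu_j\ge w$ for every $j$, and that $f(J)\ge w$ for every non-empty $J\subseteq\{0,\dots,m\}$. Put $W=x_1\vee\dots\vee x_m$. Then, almost surely, the lower local dimension of $\pi_W\mu_0$ at $\pi_Wx_0$ is at least $w$.
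\end{proposition}

\begin{proof}
The points are almost surely independent by Lemma \ref{lem:generic}, so $\mu_0(W)=0$ and $x_0\notin W$ almost surely. The conclusion is a Borel condition on $(x_0,\dots,x_m)$, so we may use Fubini's theorem. We argue by induction on $m$, for all $d$ at once. For $m=0$, the statement is the hypothesis $\dim\mu_0\ge w$.

Let $m\ge1$, and fix $x=x_m$. For $j<m$, put $F_j'=\pi_x(F_j\setminus\{x\})$ and $\mu_j'=\pi_x\mu_j$. The preimage of a proper subflat of $F_j'$ lies in a flat that does not contain $F_j$, so $\mu_j'$ is irreducible in $F'_j$. We claim that, for $\mu_m$-almost every $x$, the hypotheses hold for $\mu_0',\dots,\mu'_{m-1}$.

If $F_m\subseteq F_j$, then $\dim F_j-1=f(\{j,m\})\ge w$. Thus Lemma \ref{lem:radial} applies to $\mu_m$ and $\mu_j$ for every $j<m$, and it gives $\dim\mu_j'\ge w$ for almost every $x$.

Now let $J\subseteq\{0,\dots,m-1\}$ be non-empty, and let $f'$ be the function \eqref{eq:ci} for the flats $F_j'$. If $F_m\not\subseteq F_J$, then almost surely $x\notin F_J$, and $f'(J)=f(J)$. If $F_m\subseteq F_J$, then $\pi_x$ lowers the dimension of $F_J$ by one, and $f'(J)=f(J\cup\{m\})$. In both cases $f'(J)\ge w$, which proves the claim.

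The map $\pi_W$ is the composition of $\pi_x$ with the projection from $\pi_xx_1\vee\dots\vee\pi_xx_{m-1}$. The points $\pi_xx_j$, $j<m$, are independent and have laws $\mu_j'$. So the induction hypothesis completes the proof.
\end{proof}

\begin{theorem}\label{thm:information}
Let $A$ describe the measures of a balanced system. Then, almost surely, for every $i$,
$$\liminf_{n\to\infty}\frac{I_n^A(x_i:V)}{n}\ge w_i.$$
\end{theorem}

\begin{proof}
Fix $i$. We may assume that $w_i>0$. Let $V'$ be the span of the points $x_j$ with $j\in S_i$, and let $W$ be the span of those with $j\in S_i\setminus\{i\}$.

We first show that, almost surely,
\begin{equation}\label{eq:sameslice}
F_i\cap V=F_i\cap V'.
\end{equation}
The number $c_i$ is unchanged if we compute it in the subsystem indexed by $S_i$. Applying Lemma \ref{lem:generic}(ii) to the system and to this subsystem gives
$$\dim(F_i\vee V)-\dim V=c_i=\dim(F_i\vee V')-\dim V'.$$
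So both sides of \eqref{eq:sameslice} are flats of dimension $\dim F_i-c_i$. They are equal because $V'\subseteq V$.

Since the system is balanced, every $j\in S_i$ satisfies $\dim\mu_j\ge w_j\ge w_i$. Also, if $j\in J\subseteq S_i$, then $f(J)\ge c_j\ge w_j\ge w_i$. We can therefore apply Proposition \ref{prop:iterate} to the subsystem, with $w=w_i$ and with $i$ in the role of $0$. Almost surely, as $\delta\to0$,
\begin{equation}\label{eq:ball}
\pi_W\mu_i\big(B(\pi_Wx_i,\delta)\big)\le\delta^{w_i-o(1)}.
\end{equation}

Fix points for which \eqref{eq:sameslice} and \eqref{eq:ball} hold, and for which $x_i$ satisfies \eqref{eq:typical}. The constants below may depend on these points. Let $U$ be a dyadic cube containing $x_i$ that lies at positive distance from $W$. The affine flats $F_i$ and $V$ meet at $x_i$. So a point of $F_i$ within distance $\delta$ of $V$ is within $C\delta$ of $F_i\cap V$, and hence, by \eqref{eq:sameslice}, within $C\delta$ of $V'$. The map $\pi_W$ is Lipschitz near the closure of $U$, and it sends $V'\setminus W$ to the single point $\pi_Wx_i$. As $\mu_i$ is carried by $F_i$, \eqref{eq:ball} implies that
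\begin{equation}\label{eq:slab}
\mu_i(U\cap V(\delta))\le\delta^{w_i-o(1)}.
\end{equation}

Given $V$ with precision $n$, we can list a family of subcubes of $U$ of side length $2^{-n}$ that includes $Q_n(x_i)$ and is contained in $V(C2^{-n})$. By \eqref{eq:typical}, \eqref{eq:coding} and \eqref{eq:slab},
$$I_n^A(x_i:V)\gtrapprox-\log\mu_i\big(U\cap V(C2^{-n})\big)\ge w_in-o(n).\qedhere$$
\end{proof}

\begin{corollary}\label{cor:law}
For a balanced system, the law of $V$ has dimension at least $\sum_iw_i$.
\end{corollary}

\begin{proof}
Let $E\subseteq\A(d,k)$ be a Borel set that contains $V$ with positive probability. We may assume that it lies in one chart. Let $A$ be a Hausdorff oracle for $E$ that describes the measures. By Theorems \ref{thm:inequality} and \ref{thm:information}, some $V\in E$ satisfies $\liminf_nK_n^A(V)/n\ge\sum_iw_i$. Now apply Theorem \ref{thm:pointtoset}.
\end{proof}

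\section{Proofs of the main theorems}
We first show that every system can be replaced by a balanced one without decreasing its total weight.

\begin{lemma}\label{lem:exchange}
Let $(F_0,\dots,F_k)$ be admissible, and let $j\in S_i\setminus\{i\}$. Replace $F_j$ by a second copy of $F_i$, and denote the new values of \eqref{eq:ci} by $f'$ and $c'_l$. Then $c_j'\ge c_i$, and $c_l'\ge c_l$ for every $l\ne j$.
\end{lemma}

\begin{proof}
If $j\notin J$, then $f'(J)=f(J)$. Suppose that $j\in J$, and put $L=(J\setminus\{j\})\cup\{i\}$. The new flats indexed by $J$ span $F_L$, and $|J|\le|L|+1$. Therefore
$$f'(J)\ge f(L)-1.$$
The set $L\cap S_i$ contains $i$ but not $j$. By the minimality of $S_i$, we have $f(L\cap S_i)\ge f(S_i)+1$. So \eqref{eq:submodular} gives
$$f(L)\ge f(L\cup S_i)+f(L\cap S_i)-f(S_i)\ge f(L\cup S_i)+1.$$
Hence $f'(J)\ge f(L\cup S_i)$. Since $L\cup S_i$ contains $J\cup\{i\}$, this is at least $c_i$, and at least $c_l$ for every $l\in J$. The lemma follows by minimizing over $J$.
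\end{proof}

\begin{proposition}\label{prop:lower}
If the measures of a system are carried by $X$, then $\dim_H(\F_k(X))\ge\sum_iw_i$.
\end{proposition}

\begin{proof}
Consider all systems of length $k+1$ that can be formed from the given pairs $(F_i,\mu_i)$, allowing repetitions. There are finitely many, so we can choose one with the largest total weight.

This system is balanced. Indeed, suppose that $w_j<w_i$ for some $j\in S_i$, and replace $(F_j,\mu_j)$ by $(F_i,\mu_i)$. By Lemma \ref{lem:exchange}, the result is again a system. Its $j$-th weight is at least $w_i$, and none of the other weights has decreased. This contradicts maximality.

The plane spanned by the chosen system belongs to $\F_k(X)$ almost surely, so Corollary \ref{cor:law} completes the proof.
\end{proof}

The matching upper bound is elementary.

\begin{proposition}\label{prop:upper}
Let $X_i\subseteq F_i$ for $0\le i\le k$, and let $E$ be the set of $k$-planes spanned by points $x_0\in X_0,\dots,x_k\in X_k$. If $E\ne\emptyset$, then $(F_0,\dots,F_k)$ is admissible and
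$$\dim_P(E)\le\sum_{i=0}^k\min\{\dim_P(X_i),c_i\}.$$
\end{proposition}

\begin{proof}
Admissibility is part of Lemma \ref{lem:generic}(i). Let $L=\{i\mid c_i<\dim_P(X_i)\}$. For each $i\in L$, fix a countable dense family of $c_i$-dimensional subflats of $F_i$.

Let $V\in E$ be spanned by $x_0,\dots,x_k$. By Lemma \ref{lem:generic}(i), the flat $V\cap F_i$ has codimension at most $c_i$ in $F_i$. So, for $i\in L$, we can find a member $T_i$ of our family that meets $V$ at a point $x_i'$ as close to $x_i$ as we like. If these points are close enough, then replacing $x_i$ by $x_i'$ for all $i\in L$ preserves affine independence. The new points still span $V$.

The map that sends an affinely independent tuple to its span is locally Lipschitz. We have shown that $E$ is covered by the images under this map of the independent tuples in countably many sets of the form $\prod_{i\in L}T_i\times\prod_{i\notin L}X_i$. Packing dimension is countably stable and subadditive under products, so the bound follows.
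\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Let $(F_0,\dots,F_k)$ be admissible, with $h_X(F_i)\ge0$ for every $i$. All other tuples contribute nothing to $\Phi_k(h_X)$. For each $\varepsilon>0$, Lemma \ref{lem:prescribed} gives a system $(F_i,\mu_i)$ carried by $X$ with $\dim\mu_i\ge h_X(F_i)-\varepsilon$. By Proposition \ref{prop:lower}, $\dim_H(\F_k(X))\ge\Phi_k(h_X)$.

Next, suppose that $X$ is a countable union of sets $X_a\subseteq G_a$ with $\dim_P(X_a)\le g(G_a)$, for some function $g$. Proposition \ref{prop:upper} and countable stability give $\dim_P(\F_k(X))\le\Phi_k(g)$. Taking $g=h_X$ proves the last assertion of the theorem.

It remains to find such a decomposition for $g=p_X$. The infimum that defines $p_X(F)$ is attained, because a countable union of countable families is countable. Thus $X\cap F$ is covered by a set of packing dimension $p_X(F)$ together with countably many proper subflats of $F$. We start with $F=\R^d$, and repeat the argument in each of these subflats. The process ends after at most $d+1$ rounds.
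\end{proof}

For the positive measure statement, we show that full dimension improves itself to absolute continuity. The Fourier estimate in the proof is the classical one behind Marstrand's projection theorem, see \cite{Mattila15}.

\begin{proposition}\label{prop:ac}
Suppose that a system satisfies $c_i=d-k<\dim\mu_i$ for every $i$. Then the law of $V$ is absolutely continuous on $\A(d,k)$.
\end{proposition}

\begin{proof}
Write $c=d-k$ and $N=(k+1)c$, and let $P$ be the law of $V$. All weights are equal to $c$, so the system is balanced. By Corollary \ref{cor:law}, $P$ vanishes on sets of dimension less than $N$.

Fix $\sigma\in(c,c+1)$ with $\sigma<\dim\mu_i$ for all $i$. Replacing the $\mu_i$ by normalized restrictions preserves the property of $P$ just stated. So, after a countable decomposition, we may assume that each $\mu_i$ has compact support and finite $\sigma$-energy. We then only need to consider planes that meet a fixed ball.

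Fix $i$, and put
$$R_n(V)=2^{cn}\int\exp\big(-\pi4^n\operatorname{dist}(y,V)^2\big)\,d\mu_i(y).$$
Write $V=H^\perp+u$, where $H$ is a $c$-dimensional subspace and $u\in H$. The invariant measure on $\A(d,k)$ is $du\,dH$. As a function of $u$, $R_n$ is the convolution of the projection of $\mu_i$ to $H$ with a Gaussian. Let $\psi(\xi)=e^{-\pi|\xi|^2/4}-e^{-\pi|\xi|^2}$, and note that $|\psi(\xi)|^2\lesssim|\xi|^{\sigma-c}$. By Plancherel's theorem on each $H$, and integration over $H$,
\begin{align*}
\|R_{n+1}-R_n\|_{L^2(\A(d,k))}^2&=C\int_{\R^d}|\widehat{\mu_i}(\xi)|^2|\psi(2^{-n}\xi)|^2|\xi|^{c-d}\,d\xi\\
&\lesssim2^{-(\sigma-c)n}\int_{\R^d}|\widehat{\mu_i}(\xi)|^2|\xi|^{\sigma-d}\,d\xi\lesssim2^{-4\eta n},
\end{align*}
where $\eta=(\sigma-c)/4$.

Let $B_n$ be the set of planes on which $|R_{n+1}-R_n|>2^{-\eta n}$. The function $R_{n+1}-R_n$ has Lipschitz constant $O(2^{(c+1)n})$. Hence its absolute value exceeds $2^{-\eta n-1}$ on the $\rho_n$-neighborhood of $B_n$, for some $\rho_n\sim2^{-(c+1+\eta)n}$. By Chebyshev's inequality, this neighborhood has measure $O(2^{-2\eta n})$. So $B_n$ can be covered by $O(2^{-2\eta n}\rho_n^{-N})$ balls of radius $\rho_n$. It follows that
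$$\dim_H\Big(\limsup_nB_n\Big)\le N-\frac{2\eta}{c+1+\eta}<N,$$
and therefore $P(\limsup_nB_n)=0$.

Consequently, for $P$-almost every $V$, the sequence $R_n(V)$ is bounded. This implies that $\mu_i(V(\delta))\le C_V\delta^c$ for all $0<\delta<1$, and the same holds for every $i$. If points from the supports span a plane within distance $\delta$ of $V$, then each of them lies in $V(C\delta)$. By independence,
$$P(B(V,\delta))\le\prod_{i=0}^k\mu_i(V(C\delta))\lesssim_V\delta^N.$$
Thus $P$ has finite upper $N$-dimensional density $P$-almost everywhere, and so it is absolutely continuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Choose numbers $s_j$ with $c-1<s_j<t_{c,j}(X)$ for $0\le j\le k$. We construct, one at a time, flats $F_j$ and measures $\mu_j$ on $X$, irreducible in $F_j$, such that
\begin{equation}\label{eq:greedy}
\dim\mu_j\ge s_j,\qquad f(J)\ge c\ \text{ for every non-empty }J\subseteq\{0,\dots,j\}.
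\end{equation}

Suppose that this has been done for the indices less than $j$. Call a non-empty set $J\subseteq\{0,\dots,j-1\}$ \emph{tight} if $f(J)=c$. By \eqref{eq:submodular}, the union of two intersecting tight sets is tight. So the maximal tight sets $J_1,\dots,J_m$ are disjoint. Since $\dim F_{J_a}-c+1=|J_a|$, the family $\G=\{F_{J_1},\dots,F_{J_m}\}$ has $c$-cost at most $j$. Hence $\dim_H(X\setminus\bigcup\G)>s_j$.

By Lemma \ref{lem:frostman}, the set $X\setminus\bigcup\G$ carries a measure $\mu_j$, irreducible in some flat $F_j$, with $\dim\mu_j\ge s_j$. As $s_j>c-1$, we have $f(\{j\})=\dim F_j\ge c$. Let $J\subseteq\{0,\dots,j-1\}$ be non-empty. If $J$ is not tight, then $f(J\cup\{j\})\ge f(J)-1\ge c$. If $J$ is tight, then $F_J\subseteq\bigcup\G$. In this case $F_j\not\subseteq F_J$, and so $f(J\cup\{j\})\ge f(J)=c$. This proves \eqref{eq:greedy}.

We obtain a system with $c_j\ge c$ and $w_j\ge\min\{s_j,c\}$ for every $j$. Proposition \ref{prop:lower} gives \eqref{eq:main1} when we let $s_j\to t_{c,j}(X)$.

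If $t_{d-k,k}(X)>d-k$, we take $c=d-k$ and choose all $s_j>d-k$. We always have $c_j\le f(\{0,\dots,k\})\le d-k$, so here $c_j=d-k$ for every $j$. By Proposition \ref{prop:ac}, the set $\F_k(X)$ carries an absolutely continuous probability measure, and so it has positive measure.
\end{proof}

Finally, we check the optimality of Theorem \ref{thm:main1}. Let $T_{c,j}(X)$ be defined like $t_{c,j}(X)$, with packing dimension in place of Hausdorff dimension.

\begin{proposition}\label{prop:optimal}
For every Borel set $X\subseteq\R^d$ and all $1\le k<d$ and $1\le c\le d-k$,
\begin{align}
\dim_P(\F_k(X))&\le\sum_{j=0}^k\max\{T_{1,j}(X),0\},\label{eq:opt1}\\
\dim_P(\F_k(X))&\le k\min\{\dim_P(X),d-k\}+\max\{T_{c,k}(X),c-1\}.\label{eq:opt2}
\end{align}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main2}, it is enough to bound $\sum_i\min\{p_X(F_i),c_i\}$ for an admissible tuple. Let $\G$ be a family of $c$-cost at most $j$, and consider any $j+1$ indices $i$ with $c_i\ge c$. By \eqref{eq:ci}, a flat $G\in\G$ contains $F_i$ for at most $\dim G-c+1$ of these indices. So one of these $F_i$ is contained in no member of $\G$, and then $p_X(F_i)\le\dim_P(X\setminus\bigcup\G)$. Taking the infimum over $\G$, we see that among any $j+1$ indices with $c_i\ge c$ there is one with $p_X(F_i)\le T_{c,j}(X)$.

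For \eqref{eq:opt1}, take $c=1$. The indices with $c_i=0$ contribute at most $0$. Among the others, the $(j+1)$-st largest value of $p_X(F_i)$ is at most $T_{1,j}(X)$.

For \eqref{eq:opt2}, take $j=k$. Either some $c_i\le c-1$, or some $p_X(F_i)\le T_{c,k}(X)$. Each of the other $k$ terms is at most $\min\{\dim_P(X),d-k\}$.
\end{proof}

By \eqref{eq:opt1}, the bound \eqref{eq:main1} with $c=1$ is an equality whenever $0<t_{1,j}(X)=T_{1,j}(X)\le1$ for all $j\le k$. Now let $s=\dim_P(X)\in(0,d-k]$ and $c=\lceil s\rceil$. If some family of $c$-cost at most $k$ lowers the packing dimension of $X$, then \eqref{eq:opt2} shows that $\F_k(X)$ has dimension less than $(k+1)s$. It also shows that $\F_k(X)$ has measure zero whenever $T_{d-k,k}(X)<d-k$.

\section{Concluding remarks}

\begin{remark}
Corollary \ref{cor:law} is false for systems that are not balanced. In the plane, let $\mu_0$ be the point mass at the origin. Let $\mu_1$ be the product, in polar coordinates, of Lebesgue measure on $[1,2]$ and a non-atomic measure on a zero-dimensional set of angles. Then $w_0=0$ and $w_1=1$, but the spanned lines form a set of dimension zero. Lemma \ref{lem:exchange} avoids this by choosing both points from $\mu_1$. This is possible because all the points come from one set $X$. If each point must come from its own prescribed set, then the losses studied in \cite{CsoStu25} do matter, and we do not determine the sharp bound for that problem.
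\end{remark}

\begin{remark}
Lifting $X$ to the paraboloid in $\R^{d+1}$ turns our theorems into statements about the spheres of any dimension determined by $X$. For example, let $X\subseteq\R^2$ be Borel with $\dim_H(X)>1$. A plane meets the paraboloid in a set of dimension at most one, so the lifted set has $t_{1,2}=\dim_H(X)>1$. By Theorem \ref{thm:main1}, the circles through three points of $X$ have positive three-dimensional measure. In particular, the circumcenters of the triangles in $X$ cover a set of positive area, and their circumradii cover a set of positive length. A circle shows that dimension one is not enough.
\end{remark}

\begin{remark}
We do not treat the endpoint $t_{d-k,k}(X)=d-k$ of the positive measure statement. There Theorem \ref{thm:main1} gives only that $\F_k(X)$ has full dimension.
\end{remark}

\end{document}
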